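\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\renewcommand{\P}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Eradication, endemicity and blow-up in Boltzmann-type equations with label switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we classify the large time trends of the Boltzmann-type model of contagion with quarantine introduced by Loy and Tosin, in which the probabilities of isolation and release depend on the viral load. We use no moment closure, separation of time scales or smallness of the data. We identify two explicit indices, computed at zero and at infinite viral load. The sign of the first separates eradication from uniform persistence. The second, when positive, is the exact exponential rate of blow-up of the viral load. Between the two thresholds, we prove that an endemic stationary distribution exists. For moderate random fluctuations and a strictly increasing probability of isolation, the classification covers both critical cases and the mean viral load is bounded throughout the endemic regime. For strong fluctuations, we show that the threshold given by the hydrodynamic equations may fail: the infection can be eradicated while the mean viral load diverges.
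\end{abstract}

\section{Introduction}
Boltzmann-type equations explain how the collective trends of a multi-agent system arise from repeated binary interactions~\cite{PT}. If the interactions are linear and their frequency is constant, the statistical moments obey closed equations, on which much of the qualitative theory rests. In~\cite{LT}, Loy and Tosin added a \textit{label switch} process, whereby agents move among groups with probabilities depending on their microscopic state. This dependence lets one model a feedback of the state of the system on its composition, but it destroys the closure of the moments.

The main application in~\cite{LT} is a model of contagion in which individuals exchange viral load and are quarantined or released on the basis of that load. Two regimes are analysed there. For constant switch probabilities, a threshold is obtained from the linear stability of the mean viral loads. For variable probabilities, eradication is deduced from a formal hydrodynamic limit, assuming that interactions are much quicker than switches and conserve the mean. Outside these regimes the evidence is numerical. In particular, the simulations display an endemic state created by the feedback, which neither analysis captures.

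The model was later extended to networks~\cite{LTnet}, and related SIR-like models have been studied through their macroscopic equations~\cite{DLT1,DLT2}. Bisi and Loy~\cite{BL} establish well-posedness for a general class of kinetic equations with label switching, together with convergence to a unique equilibrium when the transition probabilities have small Lipschitz constants. Such a regime cannot contain an endemic state, which has to coexist with the disease-free equilibrium. Very recently, Borsotti and Fontana~\cite{BF} have proved a threshold theorem, with global stability, for a hybrid SIR model. There, however, the viral load is bounded and evolves within each host by a linear Fokker--Planck operator, rather than by binary exchanges. To the best of our knowledge, no threshold theorem is available for the model of~\cite{LT} with variable switch probabilities.

In this paper, we prove such a theorem for all values of the interaction and switch frequencies. The thresholds involve a minimisation over the moments of order $s\in(0,1]$. This mechanism is well known for a \textit{single} population, in the theory of multiplicative cascades and of the smoothing transform~\cite{KP,DL,DS} and in that of self-similar solutions to Maxwell-type equations~\cite{BCG,BaLa,BBM,BKM}. Those works rely on a branching representation or on a closed equation in Fourier or Laplace variables, both of which are lost when the rates depend on the state. We replace them by a logistic differential inequality for a single observable, which behaves locally like $v^s$ with an exponent varying slowly from $1$ to $0$. Slowly varying exponents are reminiscent of the geometric optics approach to KPP fronts~\cite{ES}, and our passage from weak to uniform persistence follows a classical scheme~\cite{ST}.

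In more detail, the paper is organised as follows. In Section~\ref{sect:prelim} we recall the model and state our results. In Section~\ref{sect:estimates} we derive the estimates which replace the moment equations. Sections~\ref{sect:erad},~\ref{sect:blow} and~\ref{sect:stat} deal with eradication and persistence, blow-up and stationary distributions, respectively. In Section~\ref{sect:moderate} we complete the classification for moderate fluctuations. Finally, in Section~\ref{sect:cases} we revisit the case studies of~\cite{LT}.

\section{Preliminaries on the contagion with quarantine}
\label{sect:prelim}
\subsection{Boltzmann-type description}
Each individual has a viral load $v\in\R_+=[0,\infty)$ and a label, $i=1$ if free and $i=2$ if quarantined. Free individuals interact with one another, whereas quarantined ones recover in isolation:
$$ v'=pv+qv_\ast \quad (i=1), \qquad v'=rv \quad (i=2), $$
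where
$$ p=1-\nu_1+\eta, \qquad q=\nu_2, \qquad r=1-\gamma+\xi. $$
Here $\nu_1\in[0,1)$ and $\nu_2,\gamma\in(0,1)$, while $\eta,\xi$ are centred random variables whose expectation is denoted by $\ave{\cdot}$. These updates have frequency $\mu>0$. Tests have frequency $\lambda>0$ and lead to isolation with probability $\alpha(v)$ or to release with probability $\beta(v)$. Setting $a:=\lambda\alpha$ and $b:=\lambda\beta$, the distributions $f_1,f_2$ of the two groups satisfy~\cite[Section~5]{LT}
\begin{align}
\frac{d}{dt}\int\varphi f_1 &= \int\varphi\,(bf_2-af_1)+\mu\iint\ave{\varphi(pv+qv_\ast)-\varphi(v)}f_1(dv)f_1(dv_\ast), \label{eq:f1}\\
\frac{d}{dt}\int\varphi f_2 &= \int\varphi\,(af_1-bf_2)+\mu\int\ave{\varphi(rv)-\varphi(v)}f_2(dv) \label{eq:f2}
\end{align}
for all bounded Borel functions $\varphi$. Throughout the paper we assume that:
\begin{enumerate}[label=(A\arabic*)]
\item there is $D>1$ such that $p,q,r\in[1/D,D]$ almost surely;
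\item $\alpha,\beta:\R_+\to[0,1]$ are continuous, $\alpha$ is non-decreasing, $\beta$ is non-increasing, $\alpha(v)>0$ for $v>0$ and $\beta(0)>0$.
\end{enumerate}
We write $a_0,b_0$ and $a_\infty,b_\infty$ for the values of $a,b$ at zero and their limits at infinity. The cases $a_0=0$ and $b_\infty=0$ are allowed.

We regard $F=(f_1,f_2)$ as a probability measure on $\{1,2\}\times\R_+$ and denote by $V_t$ a random variable with law $f_1(t)+f_2(t)$. The moments are
$$ m_{i,s}:=\int v^sf_i, \qquad M_s:=m_{1,s}+m_{2,s}. $$
Equations~\eqref{eq:f1}-\eqref{eq:f2} have the form $F'=\mathcal{Q}(F)$. The field $\mathcal{Q}$ is locally Lipschitz in the total variation norm, also with weight $1+v^s$, and $F+\mathcal{Q}(F)/(\lambda+\mu)$ is a probability measure if $F$ is. The standard Picard argument then gives a unique global solution. Initially finite moments stay finite, and the corresponding powers are admissible test functions.

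We call a distribution \textit{non-trivial} if it is not concentrated at $v=0$. Since $p,q,r>0$, this property is preserved in time. \textit{Initial conditions are always taken non-trivial and with finite mean}, whereas no moment condition is imposed on stationary distributions. The letters $C,\kappa,\delta$ denote positive constants, which may change from one proof to another.

\subsection{Mass balance}
Let $\rho:=\int f_1$ be the mass of the free individuals. For $j\in\{0,\infty\}$, set $\bar\rho_j:=b_j/(a_j+b_j)$. Choosing $\varphi=1$ we find
\begin{equation}
\rho'=-(a_j+b_j)(\rho-\bar\rho_j)+e_j, \qquad e_j:=\int(b-b_j)f_2-\int(a-a_j)f_1.
\label{eq:mass}
\end{equation}
By monotonicity $e_0\leq 0\leq e_\infty$, whence
\begin{equation}
\bar\rho_\infty-e^{-(a_\infty+b_\infty)t}\leq\rho(t)\leq\bar\rho_0+e^{-(a_0+b_0)t}.
\label{eq:rho}
\end{equation}
Moreover, if $V_t\to j$ in probability then $e_j\to 0$ and $\rho\to\bar\rho_j$.

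We shall also need to follow mass escaping to infinity. The equations make sense on the compact space $\{1,2\}\times[0,\infty]$, where $\mathcal{Q}$ is weakly continuous. Since solutions are uniformly Lipschitz in time, every sequence of solutions has a subsequence converging weakly, locally uniformly in time, to a solution on this space. Its masses at infinity $y_i:=f_i(\{\infty\})$ satisfy
\begin{equation}
y_1'=\mu(\rho-y_1)y_1-a_\infty y_1+b_\infty y_2, \qquad y_2'=a_\infty y_1-b_\infty y_2,
\label{eq:y}
\end{equation}
as one sees by taking $\varphi=\one_{\{\infty\}}$.

\subsection{Growth indices and main results}
Let $P(s):=\ave{p^s}+q^s$ and $Q(s):=\ave{r^s}$. Notice that $Q(s)\leq(1-\gamma)^s<1$ for $s\in(0,1]$. For constants $\bar\rho,\bar a,\bar b\geq 0$, let $\Lambda(s;\bar\rho,\bar a,\bar b)$ be the largest eigenvalue of
$$ A(s;\bar\rho,\bar a,\bar b):=
\begin{pmatrix}
\mu\bar\rho(P(s)-1)-\bar a & \bar a\\
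\bar b & \mu(Q(s)-1)-\bar b
\end{pmatrix}. $$
We define the \textit{growth indices}
$$ c_j:=\inf_{0<s\leq 1}\frac{\Lambda(s;\bar\rho_j,a_j,b_j)}{s}, \qquad j\in\{0,\infty\}. $$
If $b_j>0$ the infimum is attained, because $\det A(0)=-\mu\bar\rho_jb_j<0$ gives $\Lambda(0)>0$. If $b_\infty=0$ then $c_\infty<0$.

\begin{theorem}\label{thm:main}
For all $\lambda,\mu>0$ the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item \emph{Eradication.} If $c_0<0$, or if $c_0=0$ and $\alpha(v)>\alpha(0)$ for all $v>0$, then $V_t\to 0$ in probability. If $c_0<0$, some moment $M_s$ with $s\in(0,1]$ decays exponentially.
\item \emph{Persistence.} If $c_0>0$, there is $\delta>0$, independent of the initial condition, such that $\liminf_{t\to\infty}\P(V_t\geq\delta)\geq\delta$.
\item \emph{Blow-up.} If $c_\infty>0$, then $t^{-1}\log V_t\to c_\infty$ in probability.
\item \emph{Containment.} If $c_\infty<0$, there is $K$, independent of the initial condition, such that $\P(V_t\leq K)\geq 1/K$ at arbitrarily large times.
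\item \emph{Endemic states.} If $c_\infty<0<c_0$, there is a non-trivial stationary distribution. There is none if $c_\infty>0$, or if $c_\infty=0$ and $\alpha(v)<\alpha(\infty)$ for all $v\in\R_+$.
\end{enumerate}
\end{theorem}

We say that the fluctuations are \textit{moderate} if
\begin{equation}
P(\theta)<P(1) \quad\text{and}\quad Q(\theta)<Q(1) \qquad\text{for some } \theta\in(1,2].
\label{eq:moderate}
\end{equation}
By convexity, this amounts to $\ave{p\log p}+q\log q<0$ and $\ave{r\log r}<0$. It holds with $\theta=2$ whenever
\begin{equation}
\Var(\eta)<\nu_1(1-\nu_1)+\nu_2(1-\nu_2), \qquad \Var(\xi)<\gamma(1-\gamma).
\label{eq:var}
\end{equation}
In this regime the thresholds are given by the signs of
$$ \Delta_j:=(\nu_2-\nu_1)b_j(b_j+\mu\gamma)-\gamma a_j(a_j+b_j), \qquad j\in\{0,\infty\}. $$

\begin{theorem}\label{thm:moderate}
Assume that~\eqref{eq:moderate} holds, that $\alpha$ is strictly increasing and that $M_\theta(0)<\infty$. Then exactly one of the following cases occurs.
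\begin{enumerate}[label=(\alph*)]
\item $\Delta_0\leq 0$. Then $V_t\to 0$ in probability and there is no non-trivial stationary distribution with finite mean.
\item $\Delta_\infty<0<\Delta_0$. Then there are $\delta,K>0$, independent of the initial condition, such that
$$ \liminf_{t\to\infty}\P(V_t\geq\delta)\geq\delta, \qquad \limsup_{t\to\infty}M_1(t)\leq K, $$
and there is a non-trivial stationary distribution with $M_\theta<\infty$.
\item $\Delta_\infty\geq 0$. Then $V_t\to\infty$ in probability and there is no non-trivial stationary distribution.
\end{enumerate}
\end{theorem}

\section{Kinetic estimates without moment closure}
\label{sect:estimates}
Our observables give weight $1$ to a free individual and weight $1-\zeta$ to a quarantined one. Fix $c\geq 0$ and set $k(s):=\mu(1-Q(s))+cs$. The components of the vector $(A-csI)(1,1-\zeta)^T$ are
$$ G_1(s,\zeta;\bar\rho,\bar a):=\mu\bar\rho(P(s)-1)-cs-\bar a\zeta, \qquad G_2(s,\zeta;\bar b):=\bar b\zeta-k(s)(1-\zeta). $$
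The second one vanishes at $\zeta_\ast(s):=k(s)/(\bar b+k(s))$. Let $g(s):=G_1(s,\zeta_\ast(s);\bar\rho,\bar a)$. For $s\in(0,1]$, the matrix $A-csI$ has non-negative off-diagonal entries, lower diagonal entry $-(\bar b+k)<0$ and determinant $-(\bar b+k)g$. If $g>0$ the determinant is negative. If $g\leq 0$ the upper diagonal entry is non-positive, so that the trace is negative. Therefore
\begin{equation}
\operatorname{sign}\bigl(\Lambda(s;\bar\rho,\bar a,\bar b)-cs\bigr)=\operatorname{sign}g(s), \qquad s\in(0,1].
\label{eq:sign}
\end{equation}

In Section~\ref{sect:stat} we shall use the \textit{truncated model}, in which both post-interaction states $v'$ are replaced by $\Pi_n(v'):=\min\{\max\{v',1/n\},n\}$. The mass balance~\eqref{eq:mass} is unaffected, and we record below how the other estimates carry over.

\subsection{Upper bounds on the moments}
For $x,y\geq 0$ we have $(x+y)^s\leq x^s+y^s$ if $s\in(0,1]$. If $s\in(1,2]$, then
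$$ (x+y)^s-y^s=s\int_0^x(u+y)^{s-1}\,du\leq x^s+2xy^{s-1}. $$
Hence, for $s\in(0,2]$,
\begin{align}
m_{1,s}' &\leq \mu\rho(P(s)-1)m_{1,s}+\int v^s(bf_2-af_1)+2\mu\,m_{1,1}M_{s-1}\one_{\{s>1\}}, \label{eq:m1}\\
m_{2,s}' &= \mu(Q(s)-1)m_{2,s}+\int v^s(af_1-bf_2), \label{eq:m2}
\end{align}
with equality in~\eqref{eq:m1} for $s=1$. For the truncated model, both hold as upper bounds after adding $\mu$ to the right-hand sides.

\begin{lemma}\label{lem:upper}
Let $s\in(0,2]$, $\bar\rho\in[0,1]$ and $\omega>\Lambda(s;\bar\rho,a_\infty,b_\infty)$. There are $h_1,h_2,\delta,C>0$ such that $H:=h_1m_{1,s}+h_2m_{2,s}$ satisfies
$$ H'\leq\omega H+C+CM_1M_{s-1}\one_{\{s>1\}} \qquad\text{whenever } |\rho-\bar\rho|\leq\delta. $$
The same holds for the truncated model, uniformly in $n$.
\end{lemma}
\begin{proof}
Take $\omega'\in(\Lambda,\omega)$. The matrix $(\omega'I-A)^{-1}$ has non-negative entries, hence $h:=(\omega'I-A)^{-1}(1,1)^T$ is positive and $Ah\leq\omega'h$. For every $\epsilon>0$ we have $(|a-a_\infty|+|b-b_\infty|)v^s\leq\epsilon v^s+C_\epsilon$. Thus replacing $\rho,a,b$ by $\bar\rho,a_\infty,b_\infty$ in~\eqref{eq:m1}-\eqref{eq:m2} produces an error of at most $C(\delta+\epsilon)H+CC_\epsilon$. It suffices to take $\delta,\epsilon$ small.
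\end{proof}

\subsection{A logistic inequality}
Moments cannot provide lower bounds on $V_t$, because they may be carried by a negligible fraction of the population. We therefore build a bounded observable.

Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $L\geq 1$, let
$$ \sigma(w):=\chi\!\left(\frac{\log w}{L}\right), \qquad \psi(w):=\exp\left(-\int_w^\infty\frac{\sigma(u)}{u}\,du\right), $$
with $\sigma(0)=1$ and $\psi(0)=0$. The function $\psi$ is smooth and non-decreasing, linear on $[0,e^{-L}]$ and equal to $1$ on $[1,\infty)$. It is concave, because $\psi'=\sigma\cdot(\psi/w)$ is a product of non-negative non-increasing functions. In particular $\psi(w)\geq\min\{w,1\}$.

Given $R>0$, $c\geq 0$ and a smooth function $\zeta:[0,1]\to[0,1]$, we set $w:=e^{-ct}v/R$, $\psi_2:=(1-\zeta\circ\sigma)\psi$ and
\begin{equation}
W(t):=\int\psi(w)f_1+\int\psi_2(w)f_2.
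\label{eq:W}
\end{equation}

\begin{lemma}\label{lem:W}
There are $C$, independent of $L$ and $R$, and $C_L$, independent of $R$, such that
\begin{align*}
W' &\geq \int\left[G_1(\sigma,\zeta(\sigma);\rho,a(v))-\frac{C}{L}\right]\psi f_1
+\int\left[G_2(\sigma,\zeta(\sigma);b(v))-\frac{C}{L}\one_{\{w<D\}}\right]\psi f_2 \\
&\quad -C_L\left(\int\psi f_1\right)^2,
\end{align*}
where $\sigma,\psi$ are evaluated at $w$. If $\zeta\equiv 1$, the integral with respect to $f_2$ may be omitted. If $c=0$, the inequality holds also for the truncated model with $n\geq\max\{R,e^L/R\}$.
\end{lemma}
\begin{proof}
Since $\psi''$ is bounded and vanishes on $[1,\infty)$,
\begin{align*}
\psi(x)+\psi(y)-\psi(x+y) &= -\int_0^x\!\!\int_0^y\psi''(u+u')\,du'\,du \\
&\leq \|\psi''\|_\infty\min\{x,1\}\min\{y,1\}\leq\|\psi''\|_\infty\psi(x)\psi(y).
\end{align*}
By concavity $\psi(uw)\leq D\psi(w)$ for $u\leq D$. Hence the interaction term in~\eqref{eq:f1} is at least
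$$ \mu\rho\int\ave{\psi(pw)+\psi(qw)-\psi(w)}f_1-C_L\left(\int\psi f_1\right)^2. $$
Next, $|w\sigma'(w)|\leq C/L$. Thus, uniformly in $w>0$ and $u\in[1/D,D]$,
$$ \sigma(uw)=\sigma(w)+O(L^{-1}), \qquad \psi(uw)=\psi(w)\bigl(u^{\sigma(w)}+O(L^{-1})\bigr). $$
It follows that
\begin{align*}
\ave{\psi(pw)+\psi(qw)-\psi(w)} &= \bigl(P(\sigma)-1+O(L^{-1})\bigr)\psi, \\
\mu\ave{\psi_2(rw)-\psi_2(w)}-cw\psi_2'(w) &= \bigl(-k(\sigma)(1-\zeta(\sigma))+O(L^{-1})\bigr)\psi.
\end{align*}
The last error vanishes if $w\geq D$, since $\psi_2$ is constant on $[1,\infty)$ and $k(0)=0$. It also vanishes if $\zeta\equiv 1$, in which case $G_2=b(v)\geq 0$. The time dependence of $\psi(w)$ contributes $-c\sigma\psi$, and the label switches contribute $\int\zeta(\sigma)\psi\,(bf_2-af_1)$. Summing these terms gives the inequality.

Finally, $\psi$ and $\psi_2$ are non-decreasing on $[0,e^{-L}]$ and constant on $[1,\infty)$. For the stated values of $n$, the truncation therefore cannot decrease their post-interaction values.
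\end{proof}

We now choose the weight. Suppose that $\bar\rho,\bar b>0$ and $\Lambda(s;\bar\rho,\bar a,\bar b)>cs$ for all $s\in(0,1]$. By~\eqref{eq:sign} and $g(0)=\mu\bar\rho$, the function $g$ is positive on $[0,1]$. In particular $P>1$ on $[0,1]$. For all small $\epsilon>0$, the weight
\begin{equation}
\zeta(s):=\zeta_\ast(s)+\epsilon
\label{eq:zeta}
\end{equation}
takes values in $(0,1)$ and satisfies $\zeta(0)=\epsilon$ together with
\begin{equation}
\min_{s\in[0,1]}G_1(s,\zeta(s);\bar\rho,\bar a)>0, \qquad G_2(s,\zeta(s);\bar b)=(\bar b+k(s))\epsilon\geq\bar b\epsilon.
\label{eq:Gpos}
\end{equation}

\begin{proposition}\label{prop:logistic}
Let $\liminf_{t\to\infty}\rho(t)\geq\bar\rho>0$ and $\Lambda(s;\bar\rho,a_\infty,b_\infty)>cs$ for all $s\in(0,1]$. Assume that $b_\infty>0$, or that $b_\infty=c=0$. Then one can choose $\zeta,L$ and $\kappa>0$ so that, for large $t$ and every $R>0$,
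$$ W'\geq\kappa W-C_LW^2. $$
If $b_\infty>0$, then $\zeta$ takes values in $(0,1)$.
\end{proposition}
\begin{proof}
If $b_\infty>0$, use~\eqref{eq:zeta} with $(\bar a,\bar b)=(a_\infty,b_\infty)$. The function $G_1$ increases with $\rho$ and decreases with $a$, while $G_2$ increases with $b$. By~\eqref{eq:Gpos}, both brackets in Lemma~\ref{lem:W} exceed some $\kappa>0$ for large $L$ and $t$.

If $b_\infty=c=0$, then $A$ is triangular and the hypothesis reads $\mu\bar\rho(P(s)-1)>a_\infty$ on $(0,1]$. This holds at $s=0$ as well, because $P(0)=2>P(1)$. We conclude in the same way with $\zeta\equiv 1$.
\end{proof}

\section{Eradication and persistence}
\label{sect:erad}
In this section $c=0$ and $(\bar\rho,\bar a,\bar b)=(\bar\rho_0,a_0,b_0)$.

\subsection{Eradication}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $s\in(0,1]$ attain the infimum defining $c_0$, so that $g(s)\leq 0$. Write $P^+:=\max\{P(s)-1,0\}$ and $H:=m_{1,s}+(1-\zeta)m_{2,s}$ with a constant $\zeta\in(0,1)$. From~\eqref{eq:m1}-\eqref{eq:m2},
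\begin{equation}
H'\leq(\mu P^+\rho-a_0\zeta)m_{1,s}+G_2(s,\zeta;b_0)m_{2,s}-\zeta\int(a-a_0)v^sf_1.
\label{eq:erad}
\end{equation}
Observe that $\mu P^+\bar\rho_0-a_0\zeta_\ast(s)=\max\{g(s),-a_0\zeta_\ast(s)\}\leq 0$.

If $c_0<0$ and $a_0>0$, this quantity is negative. Take $\zeta$ slightly smaller than $\zeta_\ast(s)$. By~\eqref{eq:rho}, the coefficients of $m_{1,s}$ and $m_{2,s}$ in~\eqref{eq:erad} are eventually bounded above by a negative constant. Hence $H$ decays exponentially.

In the remaining cases $a(v)>a_0$ for all $v>0$, by hypothesis or by (A2). With $\zeta=\zeta_\ast(s)$ we obtain
$$ H'\leq Ce^{-(a_0+b_0)t}H-\zeta\int(a-a_0)v^sf_1. $$
Thus $H$ is bounded and $t\mapsto\int(a-a_0)\min\{v^s,1\}f_1$ is integrable. This function is also Lipschitz, so it tends to zero. Consequently $f_1([x,\infty))\to 0$ for every $x>0$. The bound on $m_{1,s}$ then yields $m_{1,s/2}\to 0$, and~\eqref{eq:m2} yields $m_{2,s/2}\to 0$. Hence $V_t\to 0$ in probability.

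Finally, if $c_0<0$ and $a_0=0$, then $A$ is triangular and $P(s)<1$. We now know that $\rho\to 1$, so the sum of~\eqref{eq:m1} and~\eqref{eq:m2} shows that $M_s$ decays exponentially.
\end{proof}

\subsection{Persistence}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
\textit{Step 1: $W$ does not decrease when it has been small for long enough.} Take the weight~\eqref{eq:zeta} with $\lambda\epsilon\leq\mu\bar\rho_0/2$. Let $4\kappa>0$ be a lower bound for $\mu\bar\rho_0/2$ and for both quantities in~\eqref{eq:Gpos}. Fix $L$ so that $C/L\leq\kappa$ in Lemma~\ref{lem:W}. Set
$$ d:=\bar\rho_0-\rho, \qquad C_1:=\mu\max_{[0,1]}(P-1), \qquad \omega(R):=a(DR)-a_0+b_0-b(DR). $$
For $w<D$, the functions appearing in Lemma~\ref{lem:W} satisfy
$$ G_1\geq 4\kappa-\omega(R)-C_1d^+, \qquad G_2\geq 4\kappa-\omega(R). $$
For $w\geq D$ we have $\sigma=0$, whence
$$ G_1=\mu\rho-a(v)\epsilon\geq 4\kappa-C_1d^+, \qquad G_2=b(v)\epsilon\geq 0. $$
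Moreover $\P(V_t\geq DR)\leq W/(1-\epsilon)$, so that~\eqref{eq:mass} gives
$$ d'\leq-(a_0+b_0)d+\omega(R)+\frac{\lambda}{1-\epsilon}W. $$
Since $\omega(R)\to 0$ as $R\to 0$, we may fix $R$ with $\omega(R)\leq\kappa$ and $C_1\omega(R)\leq\kappa(a_0+b_0)/4$. Then there are $\delta_1,T>0$, independent of the solution, such that $C_L\delta_1\leq\kappa/2$ and such that $W\leq\delta_1$ on $[t-T,t]$ implies $C_1d^+(t)\leq\kappa/2$. In particular $\rho(t)>0$, and Lemma~\ref{lem:W} gives
\begin{equation}
W\leq\delta_1 \text{ on } [t-T,t] \quad\Longrightarrow\quad W'(t)\geq\kappa\int\psi(v/R)f_1.
\label{eq:small}
\end{equation}
The same lemma gives $W'\geq-C_2W$ at all times, for some constant $C_2$.

\textit{Step 2: $W$ exceeds $\delta_1$ at arbitrarily large times.} Otherwise, by~\eqref{eq:small}, $W$ is eventually non-decreasing and has a positive limit. Furthermore $u(t):=\int\psi(v/R)f_1$ is integrable and Lipschitz, hence $u\to 0$. Fix $t$ and test~\eqref{eq:f2} on $[0,t]$ with $\varphi(v,\tau)=\psi(e^{-\mu\gamma(t-\tau)}v/R)$. By concavity,
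$$ \mu\ave{\varphi(rv,\tau)-\varphi(v,\tau)}\leq-\mu\gamma v\,\partial_v\varphi=-\partial_\tau\varphi. $$
Therefore
$$ \int\psi(v/R)f_2(t)\leq\int\psi(e^{-\mu\gamma t}v/R)f_2(0)+\lambda\int_0^t\!\int\psi(e^{-\mu\gamma(t-\tau)}v/R)f_1(dv,\tau)\,d\tau. $$
The inner integral is at most $u(\tau)$, so the right-hand side tends to zero by dominated convergence. Thus $W\to 0$, a contradiction.

\textit{Step 3: conclusion.} After $W$ has dropped to $\delta_1$, it can decrease for a time $T$ at most, as long as it stays below $\delta_1$. Hence $\liminf W\geq\delta_1e^{-C_2T}$. The claim follows from
\begin{equation}
W\leq\P(V_t\geq x)+\psi(x/R)
\label{eq:Wprob}
\end{equation}
with $x>0$ small.
\end{proof}

\section{Blow-up}
\label{sect:blow}
The logistic inequality shows that a positive fraction of the population has a large viral load. Contagion then spreads this load to almost everybody.

Let $T_i(t):=f_i([x,\infty),t)$. Discarding gain terms, we have $T_2'\geq-(\lambda+\mu)T_2$ and $T_1'\geq-(\lambda+\mu)T_1+b_\infty T_2$. Therefore
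\begin{equation}
f_1([x,\infty),t)\geq e^{-(\lambda+\mu)}\min\{1,b_\infty\}\P(V_{t-1}\geq x), \qquad t\geq 1.
\label{eq:free}
\end{equation}

\begin{lemma}\label{lem:spread}
Let $b_\infty>0$ and $c\geq 0$. Suppose that $\liminf_{t\to\infty}\P(V_t\geq S(t))>0$ for a function $S$ with $e^{-ct}S(t)\to\infty$. Then $e^{-ct}V_t\to\infty$ in probability.
\end{lemma}
\begin{proof}
By~\eqref{eq:free}, $f_1([S(t-1),\infty),t)\geq\delta>0$ for large $t$. For $\epsilon,\zeta>0$, let
$$ \varphi(v,t):=(1+e^{-ct}v)^{-\epsilon}, \qquad U_i:=\int\varphi f_i, \qquad U:=U_1+(1+\zeta)U_2. $$
We have $\partial_t\varphi\leq\epsilon c\varphi$, and no update multiplies $\varphi$ by more than $D^\epsilon$. After an interaction with a partner of load $v_\ast\geq S(t-1)$, the value of $\varphi$ is at most $\varphi(qS(t-1),t)=o(1)$. Hence
$$ U'\leq\bigl(\epsilon c+\mu(D^\epsilon-1)\bigr)U-(\mu\delta-\lambda\zeta)U_1-b_\infty\zeta U_2+o(1). $$
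Choosing $\zeta=\mu\delta/(2\lambda)$ and then $\epsilon$ small, we get $U'\leq-\kappa U+o(1)$. Thus $U\to 0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Since $c_\infty>0$, we have $b_\infty>0$. Let $0<c<c_\infty$. By~\eqref{eq:rho}, Proposition~\ref{prop:logistic} applies with $\bar\rho=\bar\rho_\infty$ and $R=1$. As $W>0$, it yields $\liminf W\geq\kappa/C_L$. Arguing as in~\eqref{eq:Wprob}, we find $x>0$ with $\liminf\P(V_t\geq xe^{ct})>0$. By Lemma~\ref{lem:spread}, $e^{-c't}V_t\to\infty$ in probability for every $c'\in[0,c)$. This is the lower bound.

In particular $\rho\to\bar\rho_\infty$. Let $s$ attain the infimum defining $c_\infty$. Lemma~\ref{lem:upper} gives $M_s(t)=O(e^{\omega t})$ for every $\omega>sc_\infty$. By Markov's inequality, $\P(V_t>e^{c't})\to 0$ for every $c'>c_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
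Choose $s\in(0,1]$ and $\omega$ with $\Lambda(s;\bar\rho_\infty,a_\infty,b_\infty)<\omega<0$. Suppose that $\P(V_t\leq K)<1/K$ for all large $t$. Then
$$ |e_\infty|\leq\frac{\lambda}{K}+a_\infty-a(K)+b(K)-b_\infty. $$
If $K$ is large,~\eqref{eq:mass} shows that Lemma~\ref{lem:upper} applies for all large $t$. Hence $\limsup M_s\leq C$, with $C$ independent of $K$ and of the initial condition. On the other hand $M_s\geq K^s/2$, which is impossible for large $K$.
\end{proof}

\section{Stationary distributions}
\label{sect:stat}
\subsection{A necessary condition}
\begin{lemma}\label{lem:nec}
Every non-trivial stationary distribution has $\rho>0$ and satisfies $\Lambda(s;\rho,a_\infty,b_\infty)\leq 0$ for some $s\in(0,1]$.
\end{lemma}
\begin{proof}
First, $f_1((0,\infty))>0$. Otherwise, test~\eqref{eq:f2} with $\varphi(v)=v/(1+v)$. Since $\ave{\varphi(rv)}\leq\varphi((1-\gamma)v)<\varphi(v)$ for $v>0$, also $f_2$ would be concentrated at zero.

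If the second claim fails, Proposition~\ref{prop:logistic} applies with $\bar\rho=\rho$ and $c=0$. Its proof uses only bounded test functions. As $W$ is positive and constant in time, we get $W\geq\kappa/C_L$ for every $R$. But $W\to 0$ as $R\to\infty$.
\end{proof}

This proves the non-existence part of Theorem~\ref{thm:main}(v). Indeed, if $c_\infty\geq 0$, then $b_\infty>0$ and, by~\eqref{eq:sign}, $P>1$ on $(0,1]$. Thus $g$ increases strictly with $\bar\rho$. A stationary distribution has $\rho\geq\bar\rho_\infty>0$ by~\eqref{eq:mass}, and $\rho>\bar\rho_\infty$ if $\alpha<\alpha(\infty)$ on $\R_+$. In both cases of the theorem, $\Lambda(s;\rho,a_\infty,b_\infty)>0$ on $(0,1]$.

\subsection{Existence of endemic states}
The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:exist}
If $c_\infty<0<c_0$, there is a non-trivial stationary distribution. Under~\eqref{eq:moderate}, there is one with $M_\theta<\infty$.
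\end{proposition}
\begin{proof}
\textit{Step 1: approximation.} Let $\mathcal{Q}_n$ be the vector field of the truncated model. The map $F\mapsto F+\mathcal{Q}_n(F)/(\lambda+\mu)$ is weakly continuous and preserves the compact convex set of probability measures on $\{1,2\}\times[1/n,n]$. By the Schauder--Tychonoff theorem, the truncated model has a stationary distribution $F^n$.

For large $n$, Step 1 of the proof of persistence applies to $F^n$. If $W\leq\delta_1$, then $\rho^n>0$ and~\eqref{eq:small} gives $0\geq\kappa\int\psi(v/R)f_1^n>0$. Hence $W>\delta_1$. By~\eqref{eq:Wprob}, $F^n(v\geq\delta)\geq\delta$ with $\delta$ independent of $n$.

Along a subsequence, $F^n\to F$ weakly on $\{1,2\}\times[0,\infty]$. Since $\varphi\circ\Pi_n\to\varphi$ uniformly for $\varphi\in C([0,\infty])$, the limit is stationary. It is also non-trivial. We must show that $y_1=y_2=0$.

\textit{Step 2: no mass at infinity.} If $\Lambda(s;\rho,a_\infty,b_\infty)<0$ for some $s\in(0,1]$, Lemma~\ref{lem:upper} bounds $M_s^n$ uniformly and we are done. Assume therefore that
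\begin{equation}
\Lambda(s;\rho,a_\infty,b_\infty)\geq 0 \qquad\text{for all } s\in(0,1].
\label{eq:nonneg}
\end{equation}
From~\eqref{eq:y} we get $(\rho-y_1)y_1=0$ and $a_\infty y_1=b_\infty y_2$.

Let $b_\infty>0$. If $y_1>0$, then $f_1$ is concentrated at infinity. The mass balance $a_\infty y_1=\int bf_2$ forces the same for $f_2$. Thus $\rho=\bar\rho_\infty$, and~\eqref{eq:nonneg} contradicts $c_\infty<0$. Hence $y_1=y_2=0$.

Let $b_\infty=0$. Then $y_1=0$, and~\eqref{eq:nonneg} at $s=1$ gives $\mu\rho(\nu_2-\nu_1)\geq a_\infty$. In particular $\mu\rho>a_\infty$. Set $T_n(x):=f_1^n((x,\infty))$. If $x<n$ and either partner has load above $Dx$, the post-interaction load is above $x$. Testing the equation for $f_1^n$ with $\one_{(x,\infty)}$, we obtain
$$ \mu T_n(Dx)\bigl(2\rho^n-T_n(Dx)\bigr)\leq(\mu\rho^n+a_\infty)T_n(x), $$
which is trivially true also for $x\geq n$. As $y_1=0$, the quantity $T_n(x_0)$ is as small as we wish if $x_0$ and then $n$ are large. Since $\mu\rho+a_\infty<2\mu\rho$, there is $\ell<1$ such that $T_n(Dx)\leq\ell T_n(x)$ for all $x\geq x_0$ and all large $n$. Thus $m_{1,s}^n$ is bounded if $s\in(0,1]$ satisfies $D^s\ell<1$. By~\eqref{eq:m2},
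$$ \mu(1-Q(s))m_{2,s}^n\leq\lambda m_{1,s}^n+\mu, $$
so that $y_2=0$ too.

\textit{Step 3: moments.} Under~\eqref{eq:moderate}, convexity shows that $P(\theta)<P(s)$ and $Q(\theta)<Q(s)$ for all $s\in(0,1]$. Lemma~\ref{lem:nec} then gives $\Lambda(\theta;\rho,a_\infty,b_\infty)<0$. By Lemma~\ref{lem:upper} and H\"older's inequality, for every $x>0$ and large $n$,
$$ M_\theta^n\leq C+CM_1^nM_{\theta-1}^n\leq C+Cx^{\theta-1}(M_\theta^n)^{1/\theta}+C\,F^n(v>x)^{1/\theta}M_\theta^n. $$
By Step 2, the last term can be absorbed into the left-hand side for large $x$. Hence $M_\theta^n$ is bounded and $M_\theta<\infty$.
\end{proof}

\section{Moderate fluctuations}
\label{sect:moderate}
We now prove Theorem~\ref{thm:moderate}, whose hypotheses are assumed throughout this section. The functions $P,Q$ decrease on $[0,1]$, so $\Lambda$ is non-increasing there and $c_j$ has the sign of $\Lambda(1;\bar\rho_j,a_j,b_j)$. By~\eqref{eq:sign}, this is the sign of
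$$ (\nu_2-\nu_1)\frac{b_j}{a_j+b_j}-\frac{\gamma a_j}{b_j+\mu\gamma}, $$
hence of $\Delta_j$. If $\Delta_\infty\geq 0$, then $\nu_2>\nu_1$. This expression then decreases strictly with $a_j$ and does not decrease with $b_j$, so that $\Delta_0>0$. Thus the three cases are exclusive and exhaustive.

In view of Theorem~\ref{thm:main} and Proposition~\ref{prop:exist}, two facts remain to be proved: the bound on $M_1$ in case (b), and blow-up for $\Delta_\infty=0$. In both cases $\Delta_0>0$, hence $\nu_2>\nu_1$. We abbreviate $m_i:=m_{i,1}$ and $m:=(m_1,m_2)^T$.

\subsection{Control of the tail by the mean}
Set $\kappa_0:=\mu\min\{P(1)-P(\theta),Q(1)-Q(\theta)\}>0$ and let $Z$ solve
\begin{equation}
Z'=-\kappa_0\rho Z+2\mu M_1^{\theta-1},
\label{eq:Z}
\end{equation}
with $Z(0)>0$ such that $m_{i,\theta}(0)\leq Z(0)m_i(0)$ for $i=1,2$.

\begin{lemma}\label{lem:Z}
For all $t\geq 0$ we have $M_1^\theta\leq M_\theta\leq ZM_1$.
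\end{lemma}
\begin{proof}
The first inequality is Jensen's. For the second, introduce the effective rates
$$ \tilde a:=\frac{1}{m_1}\int avf_1, \qquad \tilde b:=\frac{1}{m_2}\int bvf_2, $$
defined as zero when the denominator vanishes. Then $m'=A(1;\rho,\tilde a,\tilde b)^Tm$ exactly. Since $a$ and $v^{\theta-1}$ are non-decreasing and $b$ is non-increasing, Chebyshev's integral inequality for the measures $vf_i$ gives
\begin{equation}
\int av^\theta f_1\geq\tilde a\,m_{1,\theta}, \qquad \int bv^\theta f_2\leq\tilde b\,m_{2,\theta}.
\label{eq:cheb}
\end{equation}
Fix $t$ and solve $h'=-A(1;\rho,\tilde a,\tilde b)h$ backwards on $[0,t]$ from $h(t)=(1,1)^T$. The components of $h$ are positive and $h\cdot m\equiv M_1(t)$. Moreover $h_1\geq h_2$, because
$$ -(h_1-h_2)'=\mu\rho(\nu_2-\nu_1)h_1+\mu\gamma h_2-(\tilde a+\tilde b)(h_1-h_2). $$
Let $E:=h_1m_{1,\theta}+h_2m_{2,\theta}$. Using~\eqref{eq:m1},~\eqref{eq:m2},~\eqref{eq:cheb} and $M_{\theta-1}\leq M_1^{\theta-1}$, we obtain
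$$ E'\leq-\kappa_0\rho E+2\mu(h\cdot m)M_1^{\theta-1}. $$
Comparison with~\eqref{eq:Z} yields $E\leq(h\cdot m)Z$ on $[0,t]$. At time $t$ this is the claim.
\end{proof}

\subsection{Boundedness in the endemic regime}
Let $\Delta_\infty<0<\Delta_0$.

\textit{Step 1: a Lyapunov function.} Take $\zeta\in(0,1)$ with $\zeta b_0\leq\mu\gamma(1-\zeta)/2$ and set $H:=m_1+(1-\zeta)m_2$. Since $\int avf_1\geq a(1)(m_1-\rho)$,
$$ H'\leq\mu\rho H-\kappa_1H+\lambda\rho, \qquad \kappa_1:=\min\{\zeta a(1),\mu\gamma/2\}>0. $$
By Theorem~\ref{thm:main}(ii), after a time $t_0$ depending on the solution, $H$ exceeds a positive constant independent of the solution. From then on $H'\leq(C_1\rho-\kappa_1)H$. Set
$$ N:=C_1/\kappa_0, \qquad Y:=Z^NH, \qquad J:=M_1^{\theta-1}/Z. $$
Lemma~\ref{lem:Z} gives $J\leq 1$, and the terms containing $\rho$ cancel in
\begin{equation}
(\log Y)'\leq-\kappa_1+2\mu NJ, \qquad t\geq t_0.
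\label{eq:Y}
\end{equation}

We claim that there is $n_0$, independent of the solution, such that
\begin{equation}
t\geq t_0,\ Y(t)\geq n_0 \quad\Longrightarrow\quad Y(t+\tau)\leq\tfrac12Y(t) \text{ for some } \tau\in[1,n_0].
\label{eq:halve}
\end{equation}
Granting this, $Y$ eventually drops below $n_0$, and each later excursion above $n_0$ lasts at most $n_0$. By~\eqref{eq:Y}, $\limsup Y\leq n_0e^{2\mu Nn_0}$. Since $Y\geq(1-\zeta)M_1^{1+N(\theta-1)}$, the required bound on $M_1$ follows.

\textit{Step 2: passage to the limit.} If~\eqref{eq:halve} fails, after time shifts we find solutions $F^n$ satisfying~\eqref{eq:Y} for $t\geq 0$ and such that
\begin{equation}
Y^n(0)\geq n, \qquad Y^n(\tau)>\tfrac12Y^n(0) \quad\text{for all } \tau\in[1,n].
\label{eq:contra}
\end{equation}
Since $H\leq M_1\leq Z^{1/(\theta-1)}$, we have $Z^n(0)\to\infty$. Along a subsequence $J^n(0)\to\bar J\in[0,1]$.

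From $M_1'\leq\mu M_1$ and $Z'\geq-\kappa_0Z$ we get $J^n(\tau)\leq J^n(0)e^{C\tau}$. If $\bar J=0$, then~\eqref{eq:Y} gives $\limsup_nY^n(\tau)/Y^n(0)\leq e^{-\kappa_1\tau}$, contradicting~\eqref{eq:contra}.

Hence $\bar J>0$ and $M_1^n(0)\to\infty$. Along a further subsequence, $F^n$ converges to a solution on $\{1,2\}\times[0,\infty]$, and $m^n/M_1^n(0)$ converges locally uniformly to a function $\bar m$. Using $(|a-a_\infty|+|b-b_\infty|)v\leq\epsilon v+C_\epsilon$, we find
\begin{equation}
\bar m'=A(1;\rho(\tau),a_\infty,b_\infty)^T\bar m, \qquad \bar m_1(0)+\bar m_2(0)=1.
\label{eq:mbar}
\end{equation}
By H\"older's inequality and Lemma~\ref{lem:Z}, for every $x>0$,
\begin{equation}
m_i-x\leq M_\theta^{1/\theta}f_i([x,\infty))^{1-1/\theta}\leq M_1J^{-1/\theta}f_i([x,\infty))^{1-1/\theta}.
\label{eq:PZ}
\end{equation}
Divide by $M_1^n(0)$ and let $n\to\infty$, then $x\to\infty$. This shows that $y_i(0)>0$ whenever $\bar m_i(0)>0$.

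\textit{Step 3: $\bar m$ decays exponentially.} Suppose first that $b_\infty>0$. By~\eqref{eq:y}, $y_1+y_2$ is positive and non-decreasing, and $y_1$ is bounded away from zero for $\tau\geq 1$. Let $u_i:=f_i([0,\infty))$. Since $(y_1+y_2)'=\mu y_1u_1$, the function $u_1$ is integrable. So is $u_2$, because $u_2'\leq\lambda u_1-b_\infty u_2$. As $|e_\infty|\leq\lambda(u_1+u_2)$,~\eqref{eq:mass} gives $\rho\to\bar\rho_\infty$. Since $\Delta_\infty<0$, the matrix in~\eqref{eq:mbar} converges to one with negative eigenvalues, and $\bar m$ decays exponentially.

Suppose now that $b_\infty=0$. Then
$$ \bar m_1'=\bigl(\mu\rho(\nu_2-\nu_1)-a_\infty\bigr)\bar m_1, \qquad \bar m_2'=a_\infty\bar m_1-\mu\gamma\bar m_2. $$
If $\bar m_1(0)=0$ the claim is clear. Otherwise $y_1(0)>0$, and~\eqref{eq:y} gives $\int_0^\infty y_1\leq 1/a_\infty$ together with
$$ \mu\int_0^\tau\rho=a_\infty\tau+\log\frac{y_1(\tau)}{y_1(0)}+\mu\int_0^\tau y_1\leq a_\infty\tau+C. $$
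Since $0<\nu_2-\nu_1<1$, the function $\bar m_1$ decays exponentially, and hence so does $\bar m_2$.

\textit{Step 4: conclusion.} By~\eqref{eq:Z} and Step 3, for every $\tau$,
$$ \limsup_{n\to\infty}\frac{Z^n(\tau)}{Z^n(0)}\leq 1+2\mu\int_0^\infty(\bar m_1+\bar m_2)^{\theta-1}<\infty. $$
Thus $\limsup_nY^n(\tau)/Y^n(0)\leq C(\bar m_1(\tau)+\bar m_2(\tau))$ with $C$ independent of $\tau$. For large $\tau$ this contradicts~\eqref{eq:contra}, which proves~\eqref{eq:halve}.

\subsection{Blow-up at the threshold}
Let $\Delta_\infty=0$, so that $b_\infty>0$. With $\zeta:=\mu\gamma/(b_\infty+\mu\gamma)$, the vector $(1,1-\zeta)^T$ is annihilated by $A(1;\bar\rho_\infty,a_\infty,b_\infty)$. Hence $H:=m_1+(1-\zeta)m_2$ satisfies
\begin{align*}
H' &= \mu(\nu_2-\nu_1)(\rho-\bar\rho_\infty)m_1+\zeta\int(a_\infty-a)vf_1+\zeta\int(b-b_\infty)vf_2 \\
&\geq -Ce^{-(a_\infty+b_\infty)t}H+\zeta\int(a_\infty-a)vf_1.
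\end{align*}
Consequently $M_1(\tau)\leq CM_1(t)$ for $\tau\leq t$, and either $M_1\to\infty$ or $M_1$ is bounded.

In the latter case $\int(a_\infty-a)vf_1$ is integrable in time. But persistence,~\eqref{eq:free} and Markov's inequality provide $\delta,K>0$ with $f_1([\delta,K],t)\geq\delta$ for all large $t$. This is a contradiction, because $a(K)<a_\infty$.

Thus $M_1\to\infty$. As $\rho\geq\bar\rho_\infty/2$ eventually,~\eqref{eq:Z} gives $Z\leq CM_1^{\theta-1}$ for large $t$. Lemma~\ref{lem:Z} then yields $M_\theta\leq CM_1^\theta$. By H\"older's inequality,
$$ \tfrac12M_1\leq M_\theta^{1/\theta}\,\P(V_t\geq M_1/2)^{1-1/\theta}, $$
so that $\liminf\P(V_t\geq M_1(t)/2)>0$. Lemma~\ref{lem:spread} with $c=0$ gives $V_t\to\infty$ in probability. This completes the proof of Theorem~\ref{thm:moderate}. \qed

\section{Case studies}
\label{sect:cases}
\subsection{Constant transition probabilities}
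If $\alpha,\beta$ are constant, then $c_0=c_\infty$. Away from the critical value, Theorem~\ref{thm:main} gives a global dichotomy between eradication and exponential blow-up. For moderate fluctuations with $\lambda=\mu=1$ and $\nu_1=0$, the condition $\Delta_0<0$ reads
$$ \gamma\alpha(\alpha+\beta)>\nu_2\beta(\beta+\gamma). $$
This is the condition $\alpha>\alpha_\dagger$ found in~\cite[Section~5.1]{LT} from the mean viral loads.

For strong fluctuations that condition is no longer necessary. Consider the parameters of the blow-up test in~\cite{LT},
$$ \lambda=\mu=1, \quad \nu_1=0, \quad \nu_2=0.2, \quad \gamma=0.3, \quad \alpha=0.2, \quad \beta=0.4. $$
Here $\Delta_0=0.02>0$. The closed linear system for $m_{1,1},m_{2,1}$ converges to one with a positive eigenvalue and a positive eigenvector, so $M_1$ diverges exponentially whatever the fluctuations.

Now take $\xi=0$, and let $p=9$ with probability $\frac{1}{10}$ and $p=\frac19$ otherwise, so that $\ave{p}=1$. Then
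$$ P(\tfrac12)-1=\sqrt{0.2}-0.4<0.05, \qquad k(\tfrac12)=1-\sqrt{0.7}>0.16, $$
whence
$$ g(\tfrac12)<\frac23\cdot 0.05-0.2\cdot\frac{0.16}{0.56}<0. $$
Thus $c_0<0$ and the infection is eradicated. The diverging mean is carried by a vanishing fraction of the population.

\subsection{Variable transition probabilities}
If $\nu_1=\nu_2$ and $\alpha(0)=0$, then $\Lambda(1;\bar\rho_0,a_0,b_0)=0$ and $c_0\leq 0$. By Theorem~\ref{thm:main}(i), $V_t\to 0$ and $\rho\to 1$ for all $\lambda,\mu>0$ and all admissible fluctuations. This is the conclusion reached formally for $\mu\gg\lambda$ in~\cite[Section~5.2]{LT}, and observed there numerically for $\mu=\lambda$.

The remaining tests of~\cite{LT} use
$$ \nu_1=0, \quad \nu_2=0.2, \quad \gamma=0.3, \quad \alpha(v)=0.8(1-e^{-v}), \quad \beta(v)=0.4e^{-v}. $$
Since $a_0=b_\infty=0$, we have $\Delta_\infty<0<\Delta_0$ for all $\lambda,\mu$. By~\eqref{eq:var}, Theorem~\ref{thm:moderate}(b) applies as soon as $\Var(\eta)<0.16$ and $\Var(\xi)<0.21$. The infection persists, the mean viral load of the whole population stays bounded and an endemic stationary distribution exists, however slow the testing is compared with the contagion.

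\section{Conclusions}
In this paper, we have obtained sharp thresholds for a Boltzmann-type model of contagion with state-dependent label switching, working directly on the kinetic equations. The switch probabilities enter the thresholds only through their values at zero and at infinity. Those at zero decide whether the infection is eradicated, those at infinity decide whether it blows up, and the gap between the two thresholds is the endemic regime. The hydrodynamic equations for the mean give the right thresholds for moderate fluctuations, but may fail for strong ones.

Some questions remain open. We have not proved that the endemic stationary distribution is unique or attractive. For strong fluctuations, we have shown recurrence rather than boundedness in the endemic regime, and at $c_\infty=0$ only the absence of non-trivial stationary distributions. As a research prospect, it would be natural to extend the logistic inequality to more than two labels, in particular to the network model of~\cite{LTnet}.

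\end{document}
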